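# A quadratic positivity threshold for the Bochner technique

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a closed Riemannian $n$-manifold with $\frac{p(n-p)}4$-positive curvature operator has $b_p=0$. Petersen and Wink obtained this conclusion from $(n-p)$-positivity for $p\le n/2$, and Wink recently improved their threshold to $n-p+\varepsilon$. Products of spheres show that the new threshold is optimal up to a factor of $4$. We also prove, for all $n\ge 50$, Wink's conjecture that closed orientable manifolds with $(n-2)$-positive curvature operator are real homology spheres.

## 1. Introduction

Let $\lambda_1\le\dots\le\lambda_{\binom n2}$ be the eigenvalues of a curvature operator $\mathcal R$. For real $1\le k<\binom n2$ put
$$\Sigma_k(\mathcal R)=\lambda_1+\dots+\lambda_{\lfloor k\rfloor}+(k-\lfloor k\rfloor)\lambda_{\lfloor k\rfloor+1}.$$
The operator is *$k$-positive* if $\Sigma_k>0$ and *$k$-nonnegative* if $\Sigma_k\ge0$. Since $\Sigma_k/k$ is nondecreasing in $k$, these conditions weaken as $k$ grows.

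### Previous results

Meyer [M] and Gallot–Meyer [GM] treated positive and nonnegative curvature operators. Petersen and Wink [PW, Theorem A] proved, for $p\le n/2$, that $(n-p)$-positivity implies $b_p=b_{n-p}=0$. They also proved the corresponding rigidity and estimation statements. In particular, closed orientable manifolds with $\lceil n/2\rceil$-positive curvature operator are real homology spheres.

The best improvement known to us is due to Wink [W].

* For $3\le p\le n/2$, the condition can be weakened to $(n-p+\varepsilon)$-positivity for some $\varepsilon>0$. The homology sphere theorem therefore holds under $(\lceil n/2\rceil+\varepsilon)$-positivity when $n\ge6$.
* For $(n,p)=(6,3)$, it is enough to assume $\frac92$-positivity.

For a form $\omega$, let $Q_\omega(L)=|L\omega|^2$, a quadratic form on $\mathfrak{so}(n)$. The curvature term in the Bochner formula is $\operatorname{tr}(\mathcal RQ_\omega)$. Petersen and Wink use the bound $0\le Q_\omega\le p|\omega|^2$. Wink observes that any four-form $\eta$ may be added to $Q_\omega$. By perturbing around the extremal forms, he obtains $0\le Q_\omega+\eta\le(p-\varepsilon)|\omega|^2$, with $\varepsilon$ independent of $n$.

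Wink conjectures that the constant can be lowered to $2$ [W, Conjecture A]. It would follow that $\frac{p(n-p)}2$-positivity forces $b_p=0$, and that orientable manifolds with $(n-2)$-positive curvature operator are real homology spheres [W, Conjecture B]. To our knowledge, no bound independent of both $p$ and $n$ was known.

### New results

Put
$$\gamma_n=2+\frac{\sqrt{n^2+16n}-n}{4}<4.$$

**Theorem A.** *For every $\omega\in\Lambda^p\mathbb R^n$ there is a four-form $\eta$ with*
$$0\le Q_\omega+\eta\le\gamma_n|\omega|^2\,\mathrm{id}.$$

For $3\le p\le n/2$ define
$$k(n,p)=\frac{p(n-p)}{\min\{\gamma_n,\ p-\frac16\}}>\max\Big\{\frac{p(n-p)}4,\ n-p\Big\}.$$

**Theorem B.** *Let $(M^n,g)$ be closed and connected, let $3\le p\le n/2$, and put $k=k(n,p)$.*

1. *If $\mathcal R$ is $k$-positive, then $b_p(M)=b_{n-p}(M)=0$.*
2. *If $\mathcal R$ is $k$-nonnegative, then all harmonic forms of degrees $p$ and $n-p$ are parallel.*
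3. *Let $\kappa\le0$. If $\Sigma_k(\mathcal R)\ge k\kappa$, $\operatorname{Ric}\ge(n-1)\kappa$ and $\operatorname{diam}M\le D$, then*
$$b_p(M)\le\binom np\exp\Big(C(n,\kappa D^2)\sqrt{-\kappa D^2p(n-p)}\Big).$$

Both curvature assumptions in (3) follow from the assumption $\Sigma_{n-p}\ge(n-p)\kappa$ of [PW]. Thus all three parts of their theorem are strengthened. In the middle degree, the threshold rises from $n/2$ to more than $n^2/16$.

The order $p(n-p)$ cannot be improved by any method. Indeed, $S^p\times S^{n-p}$ has $b_p\neq0$ and is $k$-positive for every $k>p(n-p)$.

**Theorem C.** *Let $M^n$ be closed, connected and orientable. If $n\ge50$ and the curvature operator is $(n-2)$-positive, then $M$ is a real homology sphere. The same conclusion holds under $(n-3)$-positivity for $n\ge14$, and under $(n-4)$-positivity for $n\ge5$.*

The first statement is the homology sphere assertion of Wink's Conjecture B for $n\ge50$. The value $n-2$ is the best that pointwise positivity of the Bochner term can give (Remark 6.1).

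We do not reach the conjectured constant $2$ in Theorem A. For $(n,p)=(6,3)$, Wink's result remains stronger than ours.

### Method

We prove the dual form of Theorem A by maximizing a ratio over both the curvature tensor and the form, allowing all degrees at once. We compare a maximizer with its images under $GL(n)$, and with forms whose degree differs by two. A sum of squares then closes the estimate.

That sum of squares is cubic in exterior and interior multiplication. It was suggested by positivity arguments for fermionic density matrices due to Erdahl [E] and Christiansen [C], although we use no result from those papers. Section 5 is a self-contained quantitative version of Wink's perturbation idea, and is needed only for $p=3,4$.

## 2. Algebraic preliminaries

For real $n\times n$ matrices write $A\cdot B=\operatorname{tr}(A^TB)$ and $\|A\|^2=A\cdot A$. Braces denote anticommutators. Identify $\Lambda^2\mathbb R^n$ with $\mathfrak{so}(n)$ by $x\wedge y=xy^T-yx^T$. The inner product on this space is $\langle L,K\rangle=\frac12L\cdot K$, with norm $|L|$. Define endomorphisms of $\mathfrak{so}(n)$ by
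$$(L\otimes L)X=\langle L,X\rangle L,\qquad(\Lambda^2A)X=AXA^T.$$

We identify quadratic forms with symmetric operators. The *algebraic curvature operators* are the symmetric operators on $\mathfrak{so}(n)$ that satisfy the first Bianchi identity. They form the orthogonal complement of the four-forms.

On $\Lambda^*\mathbb R^n$, let $\epsilon(v)$ be exterior multiplication by $v$ and let $\iota(v)$ be its adjoint. Write $\epsilon_i=\epsilon(e_i)$ and $\iota_i=\iota(e_i)$. For a matrix $A$ and a skew matrix $L$, set
$$\rho(A)=\sum A_{ij}\epsilon_i\iota_j,\qquad\sigma(A)=\rho(A)-\tfrac12\operatorname{tr}A,\qquad E_L=\tfrac12\sum L_{ij}\epsilon_i\epsilon_j,\qquad I_L=E_L^*.$$
Then $\rho$ is the usual Lie algebra action, $\sigma(A)^*=\sigma(A^T)$, and $Q_\omega(L)=|\rho(L)\omega|^2$. The relations $[\rho(A),\epsilon(v)]=\epsilon(Av)$ and $[I_L,\epsilon(v)]=-\iota(Lv)$ give
$$[E_L,E_K]=0,\qquad[I_L,E_K]=\sigma(KL),\qquad[I_L,\sigma(A)]=I_{A^TL+LA}.\tag{2.1}$$

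For an endomorphism $F$ of $\mathfrak{so}(n)$, put $\Gamma(F)=\sum_{i<j}E_{F(e_i\wedge e_j)}I_{e_i\wedge e_j}$. Then $\Gamma(L\otimes L)=E_LI_L$, and the anticommutation relations give
$$-\rho(L)^2=\rho(LL^T)-2\Gamma(\Lambda^2L),\qquad\{E_L,I_L\}=2E_LI_L-\rho(LL^T)+|L|^2.\tag{2.2}$$

For symmetric $F$, let $W_F$ be the self-adjoint operator on $\Lambda^*\mathbb R^n$ defined by
$$\langle W_F\omega,\omega\rangle=\operatorname{tr}(FQ_\omega).$$
It preserves degrees and is linear in $F$. We have $W_{L\otimes L}=-\rho(L)^2$, so $W_F\ge0$ whenever $F\ge0$.

On a Riemannian manifold the Hodge Laplacian is $\nabla^*\nabla+W_{\mathcal R}$; see [Po] and [PW, §1]. On $p$-forms, [PW, §2] gives
$$W_{\mathrm{id}}=p(n-p),\qquad|\rho(L)\omega|^2\le p|L|^2|\omega|^2.\tag{2.3}$$

Every algebraic curvature operator can be written as
$$R=\sum_as_a\,L_a\otimes L_a,\qquad s_a=\pm1,\quad L_a\in\mathfrak{so}(n).\tag{2.4}$$
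Its components are $R_{ijkl}=\sum_a s_a(L_a)_{ij}(L_a)_{kl}$, and its Ricci tensor is $r=\sum_a s_aL_aL_a^T$. We abbreviate $\rho_a=\rho(L_a)$, $E_a=E_{L_a}$ and $I_a=I_{L_a}$.

**Lemma 2.1.** *For any representation (2.4) of an algebraic curvature operator,*
$$R=\sum_as_a\Lambda^2L_a,\tag{2.5}$$
$$W_R=\rho(r)-2\Gamma(R)=\operatorname{tr}R-\sum_as_a\{E_a,I_a\}.\tag{2.6}$$
*For every symmetric matrix $h$ and skew matrix $X$,*
$$\sigma(h)^2+W_{\Lambda^2h}=\tfrac14(\operatorname{tr}h)^2,\tag{2.7}$$
$$-\rho(X)^2+W_{\Lambda^2X}=2|X|^2-2\{E_X,I_X\}.\tag{2.8}$$

*Proof.* The Bianchi identity gives
$$(RX)_{ij}=\tfrac12\sum_{k,l}R_{ijkl}X_{kl}=\sum_{k,l}R_{ikjl}X_{kl},$$
which is (2.5). Then (2.6) follows from (2.2).

For (2.7), we may assume $h$ is diagonal. The commuting operators $u_i=\epsilon_i\iota_i-\frac12$ satisfy $u_i^2=\frac14$ and $-\rho(e_i\wedge e_j)^2=\frac12-2u_iu_j$ for $i\neq j$. Hence the left side of (2.7) equals
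$$\Big(\sum_ih_iu_i\Big)^2+\sum_{i<j}h_ih_j\big(\tfrac12-2u_iu_j\big)=\tfrac14\Big(\sum_ih_i\Big)^2.$$

For (2.8), consider $2X\otimes X+\Lambda^2X$. Its components are $2X_{ij}X_{kl}+X_{ik}X_{jl}-X_{il}X_{jk}$, so it is an algebraic curvature operator with Ricci tensor $3XX^T$. By (2.6) and (2.2),
$$\begin{aligned}-2\rho(X)^2+W_{\Lambda^2X}&=3\rho(XX^T)-4E_XI_X-2\Gamma(\Lambda^2X)\\&=-\rho(X)^2+2|X|^2-2\{E_X,I_X\}.\qquad\square\end{aligned}$$

## 3. Three inequalities

Fix an algebraic curvature operator $R$ and a unit form $\omega$ of pure degree. Choose the $L_a$ in (2.4) to be mutually orthogonal eigenvectors of $R$. Let $\mathcal P$ and $\mathcal N$ be the sets of indices with $s_a=1$ and $s_a=-1$. Put
$$P=\sum_{a\in\mathcal P}L_aL_a^T,\qquad N=\sum_{a\in\mathcal N}L_aL_a^T.$$
These are positive semidefinite $n\times n$ matrices, and $r=P-N$.

Define a symmetric matrix $Z$ by requiring
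$$h\cdot Z=\sum_as_a\langle\rho(\{h,L_a\})\omega,\rho_a\omega\rangle\quad\text{for all symmetric }h.\tag{3.1}$$

For symmetric $h$, set $L_a(t)=e^{th}L_ae^{th}$ and $R(t)=\sum s_aL_a(t)\otimes L_a(t)$. The tensor $R(t)$ is the image of $R$ under $e^{th}\in GL(n)$, so it satisfies the Bianchi identity. At $t=0$,
$$\frac d{dt}\langle W_{R(t)}\omega,\omega\rangle=2h\cdot Z,\qquad\frac d{dt}|L_a(t)|^2=2h\cdot L_aL_a^T.\tag{3.2}$$
Differentiating (2.6) along $R(t)$ therefore gives
$$\sum_as_a\langle\{E_a,I_{\{h,L_a\}}\}\omega,\omega\rangle=h\cdot(r-Z).\tag{3.3}$$

For a matrix $A$ with symmetric part $h$ and skew part $X$, put
$$S(A)=\tfrac12\big(|\sigma(A)\omega|^2+|\sigma(A^T)\omega|^2\big)=|\sigma(h)\omega|^2+|\rho(X)\omega|^2.\tag{3.4}$$
Finally, let
$$S_{++}=\sum_{a,b\in\mathcal P}S(L_aL_b),\qquad S_{+-}=\sum_{a\in\mathcal P,\ b\in\mathcal N}S(L_aL_b).$$

**Lemma 3.1.** $Z\cdot(Z-r)\le4S_{+-}$.

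*Proof.* Let $c(v)=\epsilon(v)+\iota(v)$. The degree-preserving part of $c(x)c(y)$ is $\langle x,y\rangle+\rho(x\wedge y)$. Thus, for matrices $A,B$ and forms $\phi,\psi$ of the same degree,
$$\sum_i\langle c(Ae_i)\phi,c(Be_i)\psi\rangle=(A\cdot B)\langle\phi,\psi\rangle+\langle\phi,\rho(AB^T-BA^T)\psi\rangle.\tag{3.5}$$

Set $\tau_i=\sum_as_a\,c(L_ae_i)\rho_a\omega$. By (3.5) and (3.1),
$$\sum_i\langle c(Ze_i)\omega,\tau_i\rangle=\|Z\|^2=\sum_i|c(Ze_i)\omega|^2.$$
Expanding $\sum_i|\tau_i-c(Ze_i)\omega|^2\ge0$ gives
$$\|Z\|^2\le\sum_i|\tau_i|^2.\tag{3.6}$$

Write $K_{ab}=[L_a,L_b]$. Another application of (3.5) gives
$$\sum_i|\tau_i|^2=2\sum_as_a\langle\rho_a\omega,\rho(RL_a)\omega\rangle-\sum_{a,b}s_as_b\langle\rho_a\omega,\rho(K_{ab})\rho_b\omega\rangle.$$
Substitute $\rho(K_{ab})\rho_b=\rho_b\rho(K_{ab})+\rho([K_{ab},L_b])$. For the first summand, antisymmetry of $K_{ab}$ in $a,b$ gives
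$$\begin{aligned}-\sum_{a,b}s_as_b\langle\rho_a\omega,\rho_b\rho(K_{ab})\omega\rangle&=\sum_{a,b}s_as_b\langle\rho_b\rho_a\omega,\rho(K_{ab})\omega\rangle\\&=-\tfrac12\sum_{a,b}s_as_b|\rho(K_{ab})\omega|^2.\end{aligned}$$
For the second summand, (2.5) gives
$$\sum_bs_b[K_{ab},L_b]=\sum_bs_b\big(L_aL_b^2-2L_bL_aL_b+L_b^2L_a\big)=2RL_a-\{r,L_a\}.$$
The terms containing $RL_a$ cancel. Therefore
$$\sum_i|\tau_i|^2=r\cdot Z-\tfrac12\sum_{a,b}s_as_b|\rho(K_{ab})\omega|^2\le r\cdot Z+\sum_{a\in\mathcal P,\ b\in\mathcal N}|\rho(K_{ab})\omega|^2.$$
The skew part of $L_aL_b$ is $\frac12K_{ab}$, so the last sum is at most $4S_{+-}$ by (3.4). Now apply (3.6). $\square$

**Lemma 3.2.** *Suppose that $\omega$ is an eigenvector for the largest eigenvalue $\mu$ of $W_R$ on the whole exterior algebra. Then*
$$2S_{+-}\le2S_{++}+P\cdot(Z-r).$$

*Proof.* For any skew $L$, since $W_R\omega=\mu\omega$ and $W_R\le\mu$,
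$$\langle[I_L,[W_R,E_L]]\omega,\omega\rangle=\langle(W_R-\mu)E_L\omega,E_L\omega\rangle+\langle(W_R-\mu)I_L\omega,I_L\omega\rangle\le0.$$
By (2.6) and (2.1),
$$[W_R,E_L]=-\sum_as_a\{E_a,\sigma(LL_a)\}.$$
Put $h=LL^T=-L^2$. Applying (2.1) again,
$$[I_L,[W_R,E_L]]=-\sum_as_a\{\sigma(L_aL),\sigma(LL_a)\}+\sum_as_a\{E_a,I_{\{h,L_a\}}\}.$$
Since $L_aL=(LL_a)^T$, equations (3.3) and (3.4) yield
$$-2\sum_as_aS(LL_a)+LL^T\cdot(r-Z)\le0.$$
Sum this over $L=L_b$ with $b\in\mathcal P$. $\square$

**Lemma 3.3.** $4S_{++}\le\min\{2P\cdot(P+N),\ n\|P\|^2\}$.

*Proof.* Let $A=h+X$ with $h$ symmetric and $X$ skew. Then
$$F_A:=\tfrac12(\Lambda^2A+\Lambda^2A^T)=\Lambda^2h+\Lambda^2X.$$
Add (2.7) and (2.8), and use $\{E_X,I_X\}\ge0$. This gives
$$S(A)\le\tfrac14(\operatorname{tr}A)^2+2|X|^2-\langle W_{F_A}\omega,\omega\rangle.$$
Sum over $A=L_aL_b$ with $a,b\in\mathcal P$. The operators $F_A$ add up to $\big(\sum_{a\in\mathcal P}\Lambda^2L_a\big)^2$. This is nonnegative because each $\Lambda^2L_a$ is symmetric. Hence
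$$S_{++}\le\sum_{a,b\in\mathcal P}\Big(\langle L_a,L_b\rangle^2+\tfrac12|[L_a,L_b]|^2\Big).$$

By orthogonality of the $L_a$ and by (2.5),
$$\sum_{a,b\in\mathcal P}\langle L_a,L_b\rangle^2=\sum_{a\in\mathcal P}\langle RL_a,L_a\rangle=\tfrac12\sum_{a\in\mathcal P}\sum_bs_b\operatorname{tr}\big((L_aL_b)^2\big).$$
Also $|[L_a,L_b]|^2=\|L_aL_b\|^2-\operatorname{tr}\big((L_aL_b)^2\big)$. Consequently,
$$\begin{aligned}2S_{++}&\le\sum_{a,b\in\mathcal P}\|L_aL_b\|^2-\sum_{a\in\mathcal P,\ b\in\mathcal N}\operatorname{tr}\big((L_aL_b)^2\big)\\&\le\sum_{a\in\mathcal P}\sum_b\|L_aL_b\|^2=P\cdot(P+N).\end{aligned}$$

For the second bound, put $h$ and $X$ separately in normal form. The operator norms of $\sigma(h)$ and $\rho(X)$ are at most half the sum of the singular values of $h$ and $X$, respectively. By (3.4) and Cauchy–Schwarz, $S(A)\le\frac n4\|A\|^2$. Finally, $\sum_{a,b\in\mathcal P}\|L_aL_b\|^2=\|P\|^2$. $\square$

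## 4. Proof of Theorem A

Write $R=R_+-R_-$ for the decomposition into positive and negative spectral parts.

**Theorem 4.1.** *Every algebraic curvature operator $R$ on $\mathbb R^n$ satisfies*
$$W_R\le\gamma_n\operatorname{tr}R_+\quad\text{on }\Lambda^*\mathbb R^n.$$

*Proof.* Fix $\delta>0$ and let
$$C=\max\frac{\langle W_R\omega,\omega\rangle}{\operatorname{tr}R_++\delta\operatorname{tr}R_-},$$
where $R$ ranges over nonzero algebraic curvature operators and $\omega$ over unit vectors in $\Lambda^*\mathbb R^n$. The maximum exists by homogeneity and compactness. It suffices to prove $C\le\gamma_n$ and then let $\delta\to0$. We may assume $d:=C-2>0$.

Let $(R,\omega)$ be a maximizer. Then $\omega$ is an eigenvector for the largest eigenvalue of $W_R$. Since $W_R$ preserves degrees, we may choose $\omega$ of pure degree. Thus all three lemmas of Section 3 apply. Moreover $P\ne0$, because otherwise $W_R\le0$.

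If $F=F_1-F_2$ with $F_1,F_2\ge0$, then $\operatorname{tr}F_+\le\operatorname{tr}F_1$ and $\operatorname{tr}F_-\le\operatorname{tr}F_2$. Applying this to $R(t)$, we obtain
$$\langle W_{R(t)}\omega,\omega\rangle\le C\sum_{a\in\mathcal P}|L_a(t)|^2+C\delta\sum_{a\in\mathcal N}|L_a(t)|^2$$
for all $t$, with equality at $t=0$. The derivatives at $t=0$ therefore agree for every symmetric $h$. By (3.2),
$$Z=C(P+\delta N).$$

Lemmas 3.1 and 3.2 combine to give
$$(Z-2P)\cdot(Z-r)\le4S_{++}.\tag{4.1}$$
Here
$$Z-2P=dP+C\delta N,\qquad Z-r=(d+1)P+(1+C\delta)N.$$
Put $f=P\cdot(P+N)/\|P\|^2$. Since $P\cdot N\ge0$, we have $f\ge1$, and the left side of (4.1) is at least $d(d+f)\|P\|^2$. Lemma 3.3 gives
$$d(d+f)\le\min\{2f,n\}.$$

The first bound forces $d<2$ and $f\ge d^2/(2-d)$. The second then gives $2d^2/(2-d)\le n$. This is equivalent to $d\le\frac14\big(\sqrt{n^2+16n}-n\big)$. $\square$

*Proof of Theorem A.* Assume $|\omega|=1$. Suppose that the affine space $Q_\omega+\Lambda^4\mathbb R^n$ misses the compact convex set $\{F:0\le F\le\gamma_n\mathrm{id}\}$. Strict separation gives a symmetric operator $R$, orthogonal to all four-forms, such that
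$$\operatorname{tr}(RQ_\omega)>\max_{0\le F\le\gamma_n\mathrm{id}}\operatorname{tr}(RF)=\gamma_n\operatorname{tr}R_+.$$
Such an $R$ is an algebraic curvature operator, contradicting Theorem 4.1. $\square$

## 5. Degrees three and four

In this section we write $L\omega$ for $\rho(L)\omega$.

**Proposition 5.1.** *Let $p\in\{3,4\}$ and $n\ge2p$. For every unit $p$-form $\omega$ there is a four-form $\eta$ with*
$$0\le Q_\omega+\eta\le\big(p-\tfrac16\big)\mathrm{id}.$$

*Proof.* **Step 1: the model form.** Given an orthonormal basis, put
$$\varphi_j=\frac{e_{2j-1}+ie_{2j}}{\sqrt2},\qquad\Phi=\varphi_1\wedge\dots\wedge\varphi_p,\qquad\Omega=\sqrt2\operatorname{Re}\Phi,\qquad J=\sum_{j=1}^pe_{2j-1}\wedge e_{2j}.$$
Let $\mathcal O$ be the $O(n)$-orbit of the unit form $\Omega$. It contains $\sqrt2\operatorname{Re}(e^{is}\Phi)$ for every real $s$.

The operator $\theta=J\otimes J-\Lambda^2J$ is a four-form, since its components are $J_{ij}J_{kl}-J_{ik}J_{jl}+J_{il}J_{jk}$. Let $U=\operatorname{span}(e_1,\dots,e_{2p})$. The operators $Q_\Omega$ and $\theta$ have the following eigenvalues (for $Q_\Omega$, compare [W, §3]).

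| | $\mathbb RJ$ | $\mathfrak{su}(p)$ | $\mathfrak u(p)^\perp\subset\Lambda^2U$ | $U\wedge U^\perp$ | $\Lambda^2U^\perp$ |
|---|---|---|---|---|---|
| $Q_\Omega$ | $p$ | $0$ | $1$ | $1/2$ | $0$ |
| $\theta$ | $p-1$ | $-1$ | $1$ | $0$ | $0$ |

The second row is immediate. For the first, note that $|J\Omega|=p$ and that the second and fifth summands annihilate $\Omega$. The other three summands send $\Omega$ to forms of mutually orthogonal types. For $X$ in the third or fourth summand, $X\Phi\perp X\bar\Phi$ because $p\ge3$. Hence $|X\Omega|^2=\sum_j|X\varphi_j|^2=\frac12\sum_{i\le2p}|Xe_i|^2$, which gives the remaining entries.

In particular,
$$0\le Q_\Omega-\theta\le\mathrm{id}.\tag{5.1}$$

Choose the basis so that $\Omega$ maximizes $\alpha=\langle\omega,\Omega\rangle$ over $\mathcal O$. Then $\alpha\ge0$. Write $\omega=\alpha\Omega+\psi$ and $\beta=|\psi|$. By maximality, $\psi$ is orthogonal to $\mathfrak{so}(n)\Omega$ as well as to $\Omega$. Put
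$$x=\beta\sqrt{2p-1},\qquad t=\max\{\alpha-x,0\}^2,\qquad\eta=-t\theta.$$

**Step 2: the lower bound.** Write $L=X+Y$ with $Y\in\ker Q_\Omega$ and $X\perp\ker Q_\Omega$. Since $Y(X\Omega)=[Y,X]\Omega$ is orthogonal to $\psi$,
$$\langle L\omega,X\Omega\rangle=\alpha|X\Omega|^2-\langle\psi,X(X\Omega)\rangle.$$
By (2.3) and the table,
$$|X(X\Omega)|^2\le p|X|^2|X\Omega|^2\le2p|X\Omega|^4.$$
The component of $X(X\Omega)$ along $\Omega$ is $-|X\Omega|^2$. Therefore $|\langle\psi,X(X\Omega)\rangle|\le x|X\Omega|^2$.

Since $L\Omega=X\Omega$, Cauchy–Schwarz gives $Q_\omega\ge tQ_\Omega$. By (5.1), $Q_\omega-t\theta\ge0$.

**Step 3: the upper bound.** Fix a unit $L$, and put $\lambda=|L\omega|^2$ and $\vartheta=\langle\theta L,L\rangle$. We must show that $\lambda-t\vartheta\le p-\frac16$.

Suppose first that $t\vartheta<0$. Then $t>0$, so $\beta^2<\frac1{2p}$. By (5.1), $y=|L\Omega|$ satisfies $y^2\le1+\vartheta<1$. Using $t\le\alpha^2$ and (2.3),
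$$\begin{aligned}\lambda-t\vartheta&\le(\alpha y+\beta\sqrt p)^2+\alpha^2(1-y^2)\le(\alpha+\beta\sqrt p)^2\\&\le2+2(p-1)\beta^2<3-\tfrac1p<p-\tfrac16.\end{aligned}$$

Now suppose that $t\vartheta\ge0$. We may assume $\lambda>p-\frac16$. In a suitable orthonormal basis,
$$L=\sum_jl_j\,f_{2j-1}\wedge f_{2j},\qquad l_1\ge l_2\ge\dots\ge0,\qquad\sum_jl_j^2=1.$$
Set $l_{p+1}=0$ if $n<2p+2$. In $\mathbb R^{p+1}$, put
$$l=(l_1,\dots,l_{p+1}),\qquad u=(1,\dots,1,1,0),\qquad v=(1,\dots,1,0,1).$$

The eigenvalues of $-\rho(L)^2$ on $p$-forms are $(\sum m_jl_j)^2$, where $m_j\in\{0,\pm1\}$ and at most $p$ of the $m_j$ are nonzero. The two weights with $m_1=\dots=m_p=\pm1$ determine a real plane $\Pi$. Its unit vectors lie in $\mathcal O$, and the eigenvalue on $\Pi$ is $\langle u,l\rangle^2$. On $\Pi^\perp$, all eigenvalues are at most $\langle v,l\rangle^2\le\langle u,l\rangle^2$.

Let $a$ be the length of the projection of $\omega$ onto $\Pi$. Then $a\le\alpha$, and for every $b\in[a^2,1]$,
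$$\lambda\le b\langle u,l\rangle^2+(1-b)\langle v,l\rangle^2.$$
On $\operatorname{span}(u,v)$, the operator $b\,uu^T+(1-b)vv^T$ has trace $p$ and determinant $(2p-1)b(1-b)$. Its larger eigenvalue is at least $\lambda>p/2$. Hence
$$(2p-1)\,b(1-b)\le\lambda(p-\lambda)\qquad\text{for all }b\in[a^2,1].\tag{5.2}$$
For $p=3,4$ we have
$$\lambda(p-\lambda)<\tfrac16\big(p-\tfrac16\big)<\tfrac8{81}(2p-1).$$
Thus $b=\frac89$ violates the inequality in (5.2), and so $\alpha^2\ge a^2>\frac89$.

Let $\Omega'$ be the normalized projection of $\omega$ onto $\Pi$. Then
$$\langle\Omega,\Omega'\rangle\ge\alpha a-\beta\sqrt{1-a^2}\ge\tfrac79.$$
The form $\Omega'$ is an eigenvector of the nonnegative operator $-\rho(L)^2$, with eigenvalue at least $\lambda$. By (5.1),
$$\vartheta\ge|L\Omega|^2-1\ge\tfrac{49}{81}\big(p-\tfrac16\big)-1.$$
This exceeds $\frac23$ for $p=3$ and $\frac65$ for $p=4$. In both cases,
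$$\frac{9p}8+\frac1\vartheta\le\frac{16}3.$$

Taking $b=\alpha^2$ in (5.2) gives $p-\lambda\ge\frac8{9p}x^2$. Also $x^2<\frac79<\alpha^2$, so $t=(\alpha-x)^2$. By Cauchy–Schwarz,
$$p-\lambda+t\vartheta\ge\frac8{9p}x^2+\vartheta(\alpha-x)^2\ge\frac{\alpha^2}{\frac{9p}8+\frac1\vartheta}\ge\frac{8/9}{16/3}=\frac16.\qquad\square$$

## 6. The geometric theorems

*Proof of Theorem B.* Put $\gamma=\min\{\gamma_n,p-\frac16\}$, so that $k\gamma=p(n-p)$. For $p\ge5$ we have $\gamma=\gamma_n$. By Theorem A and Proposition 5.1, every unit $p$-form $\omega$ admits a four-form $\eta$ with $0\le Q_\omega+\eta\le\gamma\,\mathrm{id}$. Hence every algebraic curvature operator $R$ satisfies
$$\langle W_R\omega,\omega\rangle=\operatorname{tr}\big(R(Q_\omega+\eta)\big)\le\gamma\operatorname{tr}R_+.$$
The same holds in degree $n-p$, because the Hodge star at a point commutes with the action of $\mathfrak{so}(n)$.

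Let $j=\lfloor k\rfloor$, and apply this at each point to $R=\lambda_{j+1}\mathrm{id}-\mathcal R$. By (2.3),
$$k\gamma\lambda_{j+1}-W_{\mathcal R}\le\gamma\sum_{i\le j}(\lambda_{j+1}-\lambda_i).$$
Equivalently,
$$W_{\mathcal R}\ge p(n-p)\,\frac{\Sigma_k(\mathcal R)}k\qquad\text{in degrees }p\text{ and }n-p.\tag{6.1}$$

A harmonic form satisfies $\int_M\big(|\nabla\omega|^2+\langle W_{\mathcal R}\omega,\omega\rangle\big)=0$. Parts (1) and (2) follow from (6.1) and the Hodge theorem.

For (3), we use the estimate of Li [L] and Gallot [G], as stated in [PW, §1]. It says that the displayed bound on $b_p$ holds whenever $\operatorname{Ric}\ge(n-1)\kappa$, $\operatorname{diam}M\le D$, and $W_{\mathcal R}\ge\kappa p(n-p)$ on $p$-forms. The last condition follows from (6.1). $\square$

*Proof of Theorem C.* By Poincaré duality it suffices to treat $1\le p\le n/2$. We use [PW, Theorem A], whose threshold is $n-p$, together with Theorem B.

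Suppose that $\mathcal R$ is $(n-2)$-positive and $n\ge50$. Degrees $1$ and $2$ are covered by [PW]. In the remaining degrees,
$$\begin{aligned}k(n,3)&\ge\tfrac{18}{17}(n-3)\ge n-2&&\text{for }n\ge20,\\k(n,4)&\ge\tfrac{24}{23}(n-4)\ge n-2&&\text{for }n\ge50,\\k(n,p)&\ge\tfrac54(n-5)\ge n-2&&\text{for }n\ge17,\ 5\le p\le n/2.\end{aligned}$$
So all intermediate Betti numbers vanish.

For the other two statements, [PW] covers $p\le3$. For $4\le p\le n/2$ we have
$$k(n,p)\ge\frac{4(n-4)}{\gamma_n}>n-4.$$
The number $\gamma_n-2$ is the positive root of $2d^2+nd=2n$. Substituting $d=2(n-5)/(n-3)$ shows that $4(n-4)/\gamma_n\ge n-3$ whenever $n\ge8$ and $n^2-17n+50\ge0$. This holds for all $n\ge14$. $\square$

**Remark 6.1.** As noted in [W], the constant in Theorem A cannot be smaller than $2$ when $2\le p\le n-2$. To see this, let $L_1,L_2$ be orthonormal self-dual two-forms on $\mathbb R^4$. Put
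$$R=L_1\otimes L_1-L_2\otimes L_2,\qquad\omega=L_2\wedge e_5\wedge\dots\wedge e_{p+2}.$$
Then $R$ is an algebraic curvature operator with $\operatorname{tr}R_+=1$ and $\langle W_R\omega,\omega\rangle=2$.

If $k>\tau>p(n-p)/2$, then $\mathrm{id}-\tau R$ is $k$-positive, but its Bochner term is negative on $\omega$. For $p=2$, this shows that the value $n-2$ in Theorem C is the limit of the pointwise method.

In our proof, the gap between $\gamma_n$ and the conjectured constant $2$ comes entirely from the term $S_{++}$ in (4.1).

## References

[C] M. R. Christiansen, *Hilbert–Schmidt estimates for fermionic 2-body operators*, Comm. Math. Phys. 405 (2024).

[E] R. M. Erdahl, *Representability*, Int. J. Quantum Chem. 13 (1978), 697–718.

[G] S. Gallot, *Estimées de Sobolev quantitatives sur les variétés riemanniennes et applications*, C. R. Acad. Sci. Paris Sér. I Math. 292 (1981), 375–377.

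[GM] S. Gallot and D. Meyer, *Opérateur de courbure et laplacien des formes différentielles d'une variété riemannienne*, J. Math. Pures Appl. 54 (1975), 259–284.

[L] P. Li, *On the Sobolev constant and the $p$-spectrum of a compact Riemannian manifold*, Ann. Sci. École Norm. Sup. 13 (1980), 451–468.

[M] D. Meyer, *Sur les variétés riemanniennes à opérateur de courbure positif*, C. R. Acad. Sci. Paris Sér. A-B 272 (1971), A482–A485.

[PW] P. Petersen and M. Wink, *New curvature conditions for the Bochner technique*, Invent. Math. 224 (2021), 33–54; arXiv:1908.09958.

[Po] W. A. Poor, *A holonomy proof of the positive curvature operator theorem*, Proc. Amer. Math. Soc. 79 (1980), 454–456.

[W] M. Wink, *A Thorpe trick for the Bochner technique*, arXiv:2609.11653 (2026).
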